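\documentclass[11pt]{article}
\usepackage{amssymb,amscd,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Inn}{\overline{\operatorname{Inn}}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Ad}{\operatorname{Ad}}

\title{A weak homotopy equivalence\\ characterizing $\cO_\infty$-stable $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

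\begin{document}
\maketitle

\begin{abstract}
For every separable $C^*$-algebra $A$, we construct a continuous map from the unitary group of its continuous asymptotic centralizer to the loop group of the approximately inner automorphism group of $A\otimes\K$. We prove that this map is a weak homotopy equivalence if and only if $A$ absorbs $\cO_\infty$. Simplicity, nuclearity and the existence of a unit are not assumed. For unital Kirchberg algebras, this realizes the isomorphisms of Izumi and Matui by a genuine weak homotopy equivalence. The theorem holds equivariantly for all countable groups. For amenable outer actions on unital Kirchberg algebras, we also identify the $K$-groups of the fixed point algebra of the centralizer with equivariant $KK$-groups.
\end{abstract}

\section{Introduction}
Dadarlat \cite{D} used the Kirchberg--Phillips theorem \cite{P}, \cite{R} to compute the homotopy groups of the automorphism group of a Kirchberg algebra. Izumi and Matui then related them to the continuous asymptotic centralizer
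$$A_\flat=\big(C^b([0,1),A)/C_0([0,1),A)\big)\cap A'.$$
For a unital Kirchberg algebra $A$ they defined natural homomorphisms
$$\Pi_{A,X}:[X,U(A_\flat)]\to[X,\Omega\Aut(A\otimes\K)],$$
and proved by $KK$-theory that these are bijective when $X$ is a sphere \cite[Theorem 2.6]{IM}. They left open whether the $\Pi_{A,X}$ come from a continuous map, and they asked for an equivariant version of their computation of $K_*(A_\flat)$ \cite[Problem 3.7]{IM}. Since then, Gabe and Szab\'o \cite{GS} have proved an equivariant Kirchberg--Phillips theorem, Kamikawa \cite{Ka} has extended Dadarlat's computation to compact group actions, and Sogabe \cite{So} has applied the Izumi--Matui theorem to inner automorphism groups of Cuntz algebras. These works all concern Kirchberg algebras.

In this paper we construct such a continuous map, and determine exactly when it is a weak homotopy equivalence. For an arbitrary separable $C^*$-algebra $A$ we define
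$$\Pi_A:U(A_\flat)\to\Omega\Inn(A\otimes\K),$$
where $\Inn$ denotes the group of approximately inner automorphisms. Our main result, Theorem \ref{main}, says that \emph{$\Pi_A$ is a weak homotopy equivalence if and only if $A\cong A\otimes\cO_\infty$}. The same holds in the presence of an action of a countable group. The equivalence is implemented by two continuous group homomorphisms, so it passes to classifying spaces. When $A$ is a unital Kirchberg algebra, the target is all of $\Omega\Aut(A\otimes\K)$, and $\Pi_A$ induces the maps $\Pi_{A,X}$.

No classification theorem is available in this generality, and our proof of Theorem \ref{main} does not use $KK$-theory. The converse direction starts from the scalar path $e^{2\pi it}$, $t\geq0$, which acts trivially on $A\otimes\K$. Injectivity of $\Pi_A$ on $\pi_0$ and $\pi_1$, applied to this path, forces a matrix algebra over $A_\flat$ to be properly infinite.

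Section 2 contains the construction, the main theorem and its consequences, and Section 3 contains the proofs. In Section 4 we obtain the isomorphisms $K_*(A_\flat^G)\cong KK^G(A,S^*A)$ for amenable outer actions on unital Kirchberg algebras. The Appendix proves a fact about tensor powers needed for the converse direction. Arguments adapted from earlier work are credited where they occur.

\section{Construction of $\Pi_A$}
We write $I=[0,1]$ and $\cO=\cO_\infty$. For a $C^*$-algebra $D$, let $U(D)$ be the group of unitaries in $1+D$ with the norm topology, and put
$$D^\infty=\ell^\infty(\N,D)/c_0(\N,D),\qquad D^\flat=C^b([0,1),D)/C_0([0,1),D).$$
By the Bartle--Graves theorem, a quotient map $D\to D/D_0$ makes $U(D)$ a principal $U(D_0)$-bundle over an open subgroup of $U(D/D_0)$. We will use Cuntz's theorem \cite{C}: in a unital properly infinite $C^*$-algebra, every $K_0$-class is represented by a full properly infinite projection, unique up to Murray--von Neumann equivalence.

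Automorphism groups carry the point norm topology. Based loop groups carry the compact open topology and the pointwise product. Throughout, $(X,x_0)$ is a based compact metrizable space, with reduced cone and suspension
$$CX=(X\times I)/(X\times\{0\}\cup\{x_0\}\times I),\qquad \Sigma X=CX/X,$$
where $X$ is identified with $X\times\{1\}$. For $y=[x,s]\in CX$ and $\lambda\in I$ we put $\lambda y=[x,\lambda s]$.

Let $A$ be a non-zero separable $C^*$-algebra. We define $A_\flat$ to be the algebra of bounded strictly continuous functions $f:[0,1)\to M(A)$ such that $\|[f(t),a]\|\to0$ as $t\to1$ for all $a\in A$, modulo the functions tending to $0$ strictly. For unital $A$ this is the algebra of the Introduction.

Let $\alpha$ be an action of a countable discrete group $G$ on $A$, and let $A_\flat^G$ be the fixed point algebra of the induced action on $A_\flat$. Set
$$B=A\otimes\K,\qquad E=B\rtimes_{\alpha\otimes\id,r}G.$$
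Since $B$ contains an approximate unit of $E$, we have $M(B)\subset M(E)$, and the two strict topologies agree on bounded subsets of $M(B)$. Let
$$H=\overline{\{\Ad u;\ u\in U(M(B))\}}\subset\Aut(E).$$
For trivial $G$ we have $A_\flat^G=A_\flat$, $E=B$ and $H=\Inn(A\otimes\K)$.

Let $P$ be a unital separable nuclear $C^*$-algebra. We denote by $L_P(X)$ the $C^*$-algebra of bounded strictly continuous functions $f:X\times[0,1)\to M(B\otimes P)$ satisfying
$$f(x_0,t)=f(x,0)=0,\qquad \lim_{t\to1}\sup_{x\in X}\|[f(x,t),b\otimes1]\|=0\quad(b\in E).$$
Fix a strictly positive $h\in B$. The norm $\|c\|_h=\|c(h\otimes1)\|+\|(h\otimes1)c\|$ gives the strict topology on bounded subsets of $M(B\otimes P)$. The functions with $\sup_x\|f(x,t)\|_h\to0$ form a closed ideal $J_P(X)$ of $L_P(X)$. We put
$$L_P=L_P(S^0),\qquad J_P=J_P(S^0),\qquad F_P=L_P/J_P,$$
and regard elements of $L_P$ as functions of $t$ alone. We omit $P$ when $P=\C$.

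\begin{lemma}\label{identification}
We have $F\cong A_\flat^G$. If $A$ is unital, then $F_P\cong(A\otimes P)^\flat\cap(A\rtimes_rG)'$.
\end{lemma}

\begin{proof}
Let $f\in L_P$. The identity $[f,m]b=[f,mb]-m[f,b]$ shows that $[f(t),m]\to0$ strictly for all $m\in M(E)\otimes1$. Let $f_{11}(t)\in M(A\otimes P)$ be the upper left entry of $f(t)$ with respect to matrix units $e_{ij}$ of $\K$. Since $(f-f_{11}\otimes1)e_{jj}=[f,e_{j1}]e_{1j}$, the difference $f-f_{11}\otimes1$ tends to $0$ strictly. Taking for $m$ the unitaries implementing the action, we see that $f_{11}$ is $G$-invariant modulo strictly null functions. Thus $f\mapsto f_{11}$ gives both isomorphisms, with inverse induced by $a(t)\mapsto ta(t)\otimes1$.
\end{proof}

\begin{lemma}\label{section}
\begin{itemize}
\item[$(1)$] The group $U(J_P(X))$ is contractible.
\item[$(2)$] The quotient homomorphism $q:U(L)\to U(F)$ has a continuous based section $\sigma$, which is a based homotopy inverse of $q$.
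\end{itemize}
\end{lemma}

\begin{proof}
(1) The algebra $M(C(\Sigma X)\otimes B\otimes P)$ consists of the bounded strictly continuous functions $\Sigma X\to M(B\otimes P)$, and $J_P(X)$ consists of those vanishing at the base point $*$. The unitary group of the multiplier algebra of a $\sigma$-unital stable $C^*$-algebra is norm contractible \cite{CH}. In our case it retracts onto $U(J_P(X))$ by $u\mapsto u\,u(*)^*$.

(2) We first show that $q$ is onto. Realize $\K$ on $L^2(I)$. For $t\in[0,1)$, let $s(t)$ and $r(t)$ be the isometries induced by the increasing affine maps of $I$ onto $[0,\frac{1+t}2]$ and $[\frac{1+t}2,1]$. They are strictly continuous paths in $M(B)$ with $ss^*+rr^*=1$. Moreover $s(t)\to1$ strictly, and $r(t)^*b\to0$ for $b\in B$. Represent a given unitary of $F$ by a contraction $f\in1+L$, and put
$$u=sfs^*-s(1-ff^*)^{1/2}r^*+r(1-f^*f)^{1/2}s^*+rf^*r^*.$$
This is a path of unitaries with $u(0)=1$. Since $f$ is asymptotically central, and $1-f^*f$ and $1-ff^*$ are strictly null, both $(u-f)b$ and $(u-f)^*b$ tend to $0$ for $b\in B$. Hence $u\in U(L)$ is a lift.

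So $q$ is a principal bundle with contractible fibre over a metrizable space. Such a bundle has a section \cite{Do}, and thus $U(L)\cong U(F)\times U(J)$ over $U(F)$. Using the group structure, we can normalize the section and the contraction of $U(J)$ so that they preserve $1$.
\end{proof}

Every $u\in U(L(X))$ defines a based map $\Ad u:\Sigma X\to H$, equal to $\Ad u(x,t)$ for $t<1$ and to $\id$ for $t=1$. In particular we have continuous group homomorphisms
\begin{equation}\label{zigzag}
U(A_\flat^G)\xleftarrow{\ q\ }U(L)\xrightarrow{\ \Ad\ }\Omega H.
\end{equation}

\begin{definition}
We set $\Pi_A=\Ad\circ\sigma:U(A_\flat^G)\to\Omega H$. Its based homotopy class is independent of $\sigma$.
\end{definition}

\begin{remark}\label{agree}
Suppose that $A$ is a unital Kirchberg algebra and $G$ is trivial. For a based map $u:X\to U(A_\flat)$, the class $\Pi_{A,X}([u])$ of \cite[Section 2]{IM} is $[\Ad\circ U]$, where $U:X\to U(L)$ is a certain continuous based lift of $u$. By Lemma \ref{section}, $U$ is homotopic to $\sigma\circ u$. Hence $\Pi_A$ induces $\Pi_{A,X}$ for every $X$.
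\end{remark}

We call $\alpha$ \emph{$\cO_\infty$-stable} if it is cocycle conjugate to $\alpha\otimes\id_{\cO_\infty}$. For trivial $G$ this means $A\cong A\otimes\cO_\infty$. Our main result is the following.

\begin{theorem}\label{main}
Let $\alpha$ be an action of a countable discrete group $G$ on a non-zero separable $C^*$-algebra $A$. The following are equivalent.
\begin{itemize}
\item[$(1)$] The action $\alpha$ is $\cO_\infty$-stable.
\item[$(2)$] The map $\Pi_A:U(A_\flat^G)\to\Omega H$ is a weak homotopy equivalence.
\item[$(3)$] The map $\Pi_A$ is injective on $\pi_0$ and on $\pi_1$.
\end{itemize}
\end{theorem}

The next two corollaries are proved at the end of Section 3.

\begin{cor}\label{deloop}
If $\alpha$ is $\cO_\infty$-stable, then the path component of $\id$ in $H$ has the weak homotopy type of the classifying space $BU(A_\flat^G)$. Moreover $\pi_n(H)\cong K_n(A_\flat^G)$ for $n\geq1$, so these homotopy groups are $2$-periodic.
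\end{cor}

\begin{cor}\label{nuclear}
Let $A$ be non-zero, separable and nuclear, and let $\Aut_{\mathrm{id}}(A\otimes\K)$ be the group of automorphisms mapping each closed ideal onto itself. Then
$$\Pi_A:U(A_\flat)\to\Omega\Aut_{\mathrm{id}}(A\otimes\K)$$
is a weak homotopy equivalence if and only if $A\cong A\otimes\cO_\infty$. In particular, if $A$ is simple, then $\Pi_A:U(A_\flat)\to\Omega\Aut(A\otimes\K)$ is a weak homotopy equivalence if and only if $A$ is a Kirchberg algebra.
\end{cor}

\begin{remark}
The word ``weak'' cannot be removed. Let $A$ be a unital UCT Kirchberg algebra with $K_0(A)=\bigoplus_\N\Z$ and $K_1(A)=\Z$. Then $\pi_0(U(A_\flat))\cong KK(A,SA)$ is uncountable \cite{IM}. The components of $U(A_\flat)$ are open, so a continuous image of the separable space $\Omega\Aut(A\otimes\K)$ meets only countably many of them.

Nor can $\Inn$ be replaced by $\Aut$ in general. For $A=C(\T)\otimes\cO$, the loop of rotations moves a point of the primitive ideal space once around $\T$. It is therefore not homotopic to a loop of approximately inner automorphisms.
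\end{remark}

\section{Proof of Theorem \ref{main}}
Up to and including Theorem \ref{bijection}, we assume that $\alpha$ is $\cO_\infty$-stable. We factor the map on homotopy groups as
\begin{equation}\label{factor}
\pi_n(U(L))\to\pi_0(U(L(S^n)))\xrightarrow{\Ad}[\Sigma S^n,H]=\pi_n(\Omega H),
\end{equation}
where the first arrow regards a family of functions of $t$ as a function of two variables. We treat the two arrows separately. We identify $\cO\otimes P$ with $P\otimes\cO$ when convenient.

\begin{lemma}\label{absorb}
\begin{itemize}
\item[$(1)$] There are isomorphisms $\mu_t=\Ad w_t\circ\mu_0:E\otimes\cO\to E$, $t\in[0,1)$, where $(w_t)$ is a norm continuous path in $U(M(B))$, such that $\mu_t(B\otimes\cO)=B$ and $\mu_t(b\otimes1)\to b$ for $b\in E$.
\item[$(2)$] For continuous $r:[0,1)\to[0,1)$ with $r(t)\geq t$, the formula
$$\theta_r(f)(x,t)=(\mu_{r(t)}\otimes\id_P)(f(x,t))$$
defines an isomorphism $L_{\cO\otimes P}(X)\to L_P(X)$ carrying $J_{\cO\otimes P}(X)$ onto $J_P(X)$.
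\item[$(3)$] Given a separable subset $Z\subset L_P(X)$, we can choose $r$ so that $\theta_r(f\otimes1_\cO)-f\in J_P(X)$ for all $f\in Z$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) A cocycle conjugacy identifies the inclusion $B\subset E$ with $B\otimes\cO\subset E\otimes\cO$. Apply an isomorphism $\mu:\cO\otimes\cO\to\cO$ to the last two tensor factors. The endomorphism $\mu(\cdot\otimes1)$ of $\cO$ is asymptotically unitarily equivalent to $\id$ \cite[Theorem 2.2]{DW}, which provides $(w_t)$.

(2) This follows from $\mu_{r(t)}^{-1}(b)\to b\otimes1$ for $b\in E$.

(3) Put $\nu_\tau(c)=(\mu_\tau\otimes\id)(c\otimes1_\cO)$ for $c\in M(B\otimes P)$, and write $h$ for $h\otimes1$. Then
$$(\nu_\tau(c)-c)h=\nu_\tau(c)(h-\nu_\tau(h))+(\nu_\tau(ch)-ch).$$
Hence $\|\nu_\tau(c)-c\|_h\to0$ as $\tau\to1$, uniformly on bounded strictly compact sets. Let $(f_k)$ be dense in $Z$. Choose $r_n<1$ such that $\|\nu_\tau(c)-c\|_h<1/n$ whenever $\tau\geq r_n$ and $c=f_k(x,t)$ with $k\leq n$ and $t\leq1-\frac1{n+1}$. Any $r$ with $r\geq r_n$ on $[1-\frac1n,1-\frac1{n+1}]$ for all $n$ has the required property.
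\end{proof}

The next theorem takes the place of Nakamura's homotopy theorem \cite[Theorem 7]{N} and its refinement \cite[Theorem 5.5]{IM}. Its proof is an Eilenberg swindle of the kind used for localization algebras \cite{Y}.

\begin{theorem}\label{cone}
The group $U(L_P(CX))$ is weakly contractible.
\end{theorem}

\begin{proof}
Let $S_1,S_2$ be two of the generating isometries of $\cO$. For $j\geq0$, let $p_j$ be the range projection of $S_1S_2^jS_1$. These projections are mutually orthogonal. The complements of the source and range projections of $S_1S_2S_1^*$ are non-zero and have $K_0$-class $0$. So $S_1S_2S_1^*$ extends to a unitary $T\in\cO$, and $Tp_jT^*=p_{j+1}$.

Let $k\geq0$, and let $u:S^k\to U(L_P(CX))$ be continuous. We write its values as $u(z,y,t)$. By uniform continuity on compact sets, there is a continuous function $\delta:[0,1)\to(0,1]$ such that
$$\|u(z,\lambda y,t)-u(z,\lambda'y,t)\|_h\leq1-t\quad\text{whenever }|\lambda-\lambda'|\leq\delta(t).$$
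Put $u_j(z,y,t)=u(z,\max\{1-j\delta(t),0\}\,y,t)$, and
$$V=1+\sum_{j\geq0}(u_j-1)\otimes p_j,\qquad W=1+\sum_{j\geq0}(u_{j+1}-1)\otimes p_j.$$
Locally in $t$ these sums are finite, since $u=1$ at the base point of $CX$. The norm of a block diagonal element is the supremum of the norms of its blocks. It follows that $V$ and $W$ asymptotically commute with $E\otimes1$, and that they are norm continuous maps $S^k\to U(L_{\cO\otimes P}(CX))$.

By the choice of $\delta$, the map $VW^*$ takes values in $U(J_{\cO\otimes P}(CX))$. So $V$ is homotopic to $W$ by Lemma \ref{section}(1). On the other hand,
$$V=(1+(u-1)\otimes p_0)\,(1\otimes T)W(1\otimes T)^*,$$
and $U(\cO)$ is connected. Hence $1+(u-1)\otimes p_0$ is homotopic to the constant map $1$.

Since $[1-p_0]=0$ in $K_0(\cO)\cong\pi_1(U(\cO))$, the unitary $\zeta\mapsto1+(\zeta-1)(1-p_0)$ is connected to $1$ in $U(C_0(\T\setminus\{1\})\otimes\cO)$. Applying the homomorphism $\varphi\otimes c\mapsto\varphi(u)\otimes c$, we find that $1+(u-1)\otimes(1-p_0)$ is also homotopic to $1$. Therefore so is the product $u\otimes1$.

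Finally, choose $r$ as in Lemma \ref{absorb}(3) for the range of $u-1$. Then $\theta_r(u\otimes1)$ is homotopic to $1$, and $\theta_r(u\otimes1)u^*$ takes values in the contractible group $U(J_P(CX))$. Thus $u$ is homotopic to $1$.
\end{proof}

\begin{cor}\label{first}
The first arrow in $(\ref{factor})$ is an isomorphism for every $n\geq0$.
\end{cor}

\begin{proof}
Inclusions give a commutative diagram with exact rows:
$$\begin{CD}
0@>>>C_0((0,1),L(X))@>>>C_0((0,1],L(X))@>>>L(X)@>>>0\\
@.@VVV@VVV@|\\
0@>>>L(\Sigma X)@>>>L(CX)@>>>L(X)@>>>0.
\end{CD}$$
On unitary groups we get a map between two bundles over the identity component of $U(L(X))$. Both total spaces are weakly contractible. So the map of fibres $\Omega U(L(X))\to U(L(\Sigma X))$ is a weak homotopy equivalence. Apply this to $X=S^0,\dots,S^{n-1}$.
\end{proof}

For the second arrow we need to implement families of automorphisms by unitaries. Let $Y$ be compact and metrizable. We regard a continuous map $\gamma:Y\to\Aut(E)$ as a homomorphism $E\to C(Y,E)$, and $E$ as the constant functions in $C(Y,E)$. Uniform convergence of such maps means point norm convergence of these homomorphisms. We call $\gamma$ \emph{$\cO_2$-inner} if there are unitaries $w_n\in M(C(Y,B)\otimes\cO_2)$ with
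$$w_n(b\otimes1)w_n^*\to\gamma(b)\otimes1\qquad(b\in E).$$
The next proof uses Connes' $2\times2$ matrix trick in the manner of Gabe \cite{G}.

\begin{lemma}\label{O2}
Every continuous map $\gamma:Y\to H$ is $\cO_2$-inner.
\end{lemma}

\begin{proof}
Put $D=C(Y,M(B))\otimes\cO_2$. Given a finite set $\cF\subset E$ and $\epsilon>0$, choose a finite partition of unity $(\chi_i)$ on $Y$ and unitaries $u_i\in M(B)$ with $\|u_ibu_i^*-\gamma_y(b)\|<\epsilon$ whenever $b\in\cF$ and $\chi_i(y)\neq0$. Let $T_i\in\cO_2$ be isometries with orthogonal ranges. Then
$$v=\sum_i\chi_i^{1/2}u_i\otimes T_i,\qquad v'=\sum_i\chi_i^{1/2}u_i^*\otimes T_i$$
are isometries in $D$. Since $\|\sum_i\chi_i^{1/2}c_i\otimes T_i\|^2=\|\sum_i\chi_ic_i^*c_i\|$, we have, for $b\in\cF$,
$$\|v(b\otimes1)-(\gamma(b)\otimes1)v\|\leq\epsilon,\qquad\|v'(\gamma(b)\otimes1)-(b\otimes1)v'\|\leq\epsilon.$$

Let $R\subset M_2(D)^\infty$ consist of the classes of sequences asymptotically commuting with $\operatorname{diag}(b\otimes1,\gamma(b)\otimes1)$ for every $b\in E$. The estimates show that each of $e_{11},e_{22}\in R$ is subequivalent to the other, so both are full. In $R\otimes\cO_2$ they are also properly infinite, and $K_0(R\otimes\cO_2)=0$. By Cuntz's theorem they are equivalent there.

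Under the natural map $R\otimes\cO_2\to M_2(D\otimes\cO_2)^\infty$, a partial isometry from $e_{11}$ to $e_{22}$ becomes $w\otimes e_{21}$ with $w$ unitary. Lift $w$ to a sequence of unitaries, and use $\cO_2\otimes\cO_2\cong\cO_2$.
\end{proof}

The cancellation argument in the next lemma is modelled on those of Phillips \cite{P} and Nakamura \cite{N}.

\begin{lemma}\label{approx}
Let $\gamma^s:Y\to\Aut(E)$, $s\in I$, be a homotopy of $\cO_2$-inner maps with $\gamma^0=\id$. Then there are strictly continuous maps $v_n:Y\to U(M(B))$ with $\Ad v_n\to\gamma^1$ uniformly.
\end{lemma}

\begin{proof}
Fix a finite set $\cF\subset E$ and $\epsilon>0$. Choose $N$ so that the maps $\gamma_j=\gamma^{j/N}$ satisfy $\|\gamma_j(b)-\gamma_{j-1}(b)\|<\epsilon$ for $b\in\cF$. Choose projections $e_0,\dots,e_N,e_1',\dots,e_N'\in\cO$ with sum $1$, such that $[e_j]=[1]$ and $[e_j']=-[1]$. Put
\begin{align*}
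\Phi(b)&=\gamma_0(b)\otimes e_0+\sum_{j=1}^N\gamma_j(b)\otimes(e_j'+e_j),\\
\Psi(b)&=\sum_{j=1}^N\gamma_{j-1}(b)\otimes(e_{j-1}+e_j')+\gamma_N(b)\otimes e_N.
\end{align*}
Then $\|\Phi(b)-\Psi(b)\|<\epsilon$ for $b\in\cF$.

Each projection in parentheses is non-zero with $K_0$-class $0$, and so is the unit of a copy of $\cO_2$. Apply the hypothesis in each of these corners. It shows that $\Phi$ is approximately unitarily equivalent to $\gamma_0\otimes1$, and $\Psi$ to $\gamma_N\otimes1$, by unitaries in $M(C(Y,B)\otimes\cO)$. So this algebra contains a unitary $w$ with
$$\|w(b\otimes1)w^*-\gamma^1(b)\otimes1\|<\epsilon\qquad(b\in\cF).$$
The set $\{\gamma^1_y(b);\ y\in Y,\ b\in\cF\}$ is compact. Hence, for $t$ close to $1$, the map $v(y)=\mu_t(w(y))$ satisfies $\|vbv^*-\gamma^1(b)\|<\epsilon$ for $b\in\cF$.
\end{proof}

\begin{lemma}\label{lift}
For every based map $\gamma:CX\to H$, there is a strictly continuous map $v:CX\times[0,1)\to U(M(B))$ such that $v(*,t)=v(y,0)=1$ and $\Ad v(\cdot,t)\to\gamma$ uniformly as $t\to1$.
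\end{lemma}

\begin{proof}
Apply Lemmas \ref{O2} and \ref{approx} to $\gamma^s_y=\gamma_{sy}$ to obtain $v_1,v_2,\dots$. Replacing $v_n(y)$ by $v_n(y)v_n(*)^*$, we may assume $v_n(*)=1$. Put $v_0=1$ and $t_n=1-2^{-n}$. For $\lambda\in I$, define
$$v(y,t_n+\lambda(t_{n+1}-t_n))=v_n(y)v_n(\lambda y)^*v_{n+1}(\lambda y).$$
These formulas agree at the points $t_n$. Since $\Ad(v_n^*v_{n+1})\to\id$ uniformly, $v$ has the required properties.
\end{proof}

\begin{theorem}\label{bijection}
The homomorphism $\Ad:\pi_0(U(L(X)))\to[\Sigma X,H]$ is bijective for every based compact metrizable space $X$.
\end{theorem}

\begin{proof}
Let $\gamma:\Sigma X\to H$ be a based map. Regard it as a map on $CX$, and take $v$ from Lemma \ref{lift}. Then $u(x,t)=v([x,1],t)$ belongs to $U(L(X))$. The map $(x,s,t)\mapsto\Ad v([x,s],t)$ extends continuously to $X\times I^2$. The extension equals $\id$ when $x=x_0$, $s=0$ or $t=0$. It equals $\Ad u$ on the side $s=1$, and $\gamma$ on the side $t=1$. Comparing the two boundary paths of $I^2$ from $(0,0)$ to $(1,1)$ gives $[\Ad u]=[\gamma]$. This proves surjectivity.

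Suppose that $u\in U(L(X))$ and that $\Ad u$ is null-homotopic. Then $\Ad u$ extends to a based map $\gamma:C\Sigma X\to H$. Take $v$ from Lemma \ref{lift} for this map, and define
$$w([x,s],t)=v([[x,t],s],t),\qquad w'([x,s],t)=u(x,st)^*\,v([[x,st],1],t).$$
Both functions equal $1$ when $x=x_0$, $s=0$ or $t=0$. As $t\to1$, the point $[[x,t],s]$ tends uniformly to the base point of $C\Sigma X$, so $w\in U(L(CX))$. For $y=[[x,st],1]$ we have
$$\|[w'([x,s],t),b]\|=\|\Ad v(y,t)(b)-\gamma_y(b)\|,$$
so $w'\in U(L(CX))$ too. The restriction of $ww'^*$ to $s=1$ is $u$. By Theorem \ref{cone}, $u$ is connected to $1$.
\end{proof}

We now drop the assumption of $\cO_\infty$-stability and turn to the converse.

\begin{proposition}\label{infinite}
If $\Pi_A$ is injective on $\pi_0$ and $\pi_1$, then $M_n(F)$ is properly infinite for some $n$.
\end{proposition}

\begin{proof}
In this proof we reparametrize $[0,1)$ as $[0,\infty)$. By Lemma \ref{section}, the map $\Ad:U(L)\to\Omega H$ is injective on $\pi_0$ and $\pi_1$. It sends the scalar function $e^{2\pi it}$ to the constant loop. So there is a norm continuous path $(u_s)_{s\in I}$ in $U(L)$ with $u_0=1$ and $u_1(t)=e^{2\pi it}$.

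Fix $N\in\N$, let $\nu(t)=\min\{t,N\}$, and put
$$k_{\lambda,s}(t)=e^{-2\pi is\lambda\nu(t)}\,u_s(t+\lambda\nu(t))\,u_s(t)^*,\qquad\lambda,s\in I.$$
This function is jointly strictly continuous, and it asymptotically commutes with $E$ uniformly in $(\lambda,s)$. It equals $1$ if $\lambda=0$, $s\in\{0,1\}$ or $t=0$. Since $\nu$ is bounded, $s\mapsto k_{1,s}$ is a norm continuous loop in $U(L)$. The family $\Ad k_{\lambda,s}$ is a null-homotopy of its image in $\Omega H$. Hence the loop is null-homotopic in $U(L)$.

Let $\ell_N(s)\in U(F)$ be the class of $t\mapsto u_s(t+\nu(t))u_s(t)^*$. We have shown that the loop $\ell_N$ is homotopic to $s\mapsto e^{2\pi iNs}$. Its class in $K_1(SF)\cong K_0(F)$ is therefore $N[1]$. On the other hand,
$$\|\ell_N(s)-\ell_N(s')\|\leq2\|u_s-u_{s'}\|\quad\text{for all }N.$$
So $(\ell_N)_N$ is a continuous loop in $U(\ell^\infty(\N,F))$. Its class in $K_0(\ell^\infty(\N,F))$ is a difference of classes of projections $(p_N)_N$ and $(p_N')_N$ in $M_m(\ell^\infty(\N,F))$, for some $m\geq1$. Evaluating at $N$ gives
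$$N[1]=[p_N]-[p_N'],\qquad p_N,p_N'\in M_m(F),$$
with $m$ independent of $N$. Take $N=m+1$. Then $1_{m+1}\oplus p_N'\oplus1_l\sim p_N\oplus1_l\leq1_{m+l}$ for some $l$. With $n=m+l$ we get $1_{n+1}\precsim1_n$, and by iteration $1_{2n}\precsim1_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The implication $(1)\Rightarrow(2)$ follows from Lemma \ref{section}, Corollary \ref{first} and Theorem \ref{bijection}. It suffices to consider the base point $1$, since the maps in (\ref{zigzag}) are homomorphisms. The implication $(2)\Rightarrow(3)$ is trivial.

Assume (3). By Proposition \ref{infinite}, there is a separable unital subalgebra $D\subset A_\flat^G$ with $M_n(D)$ properly infinite. Let
$$A_\infty=(A^\infty\cap A')/\operatorname{Ann}(A,A^\infty)$$
be Kirchberg's central sequence algebra. Multiplication by an approximate unit shows that every bounded sequence in $M(A)$ asymptotically commuting with $A$ defines an element of $A_\infty$. So evaluation along any sequence $t_m\to1$ gives a unital homomorphism $D\to A_\infty^G$.

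Suppose that a separable subalgebra of $A_\infty$ is given, and represent a countable dense subset of it by sequences $(a_m)$ in $A$. We can let $t_m$ tend to $1$ so fast that $[f(t_m),a_m]\to0$ for all these sequences and for representatives $f$ of a countable dense subset of $D$. The image of $D$ then commutes with the given subalgebra. By induction, every finite maximal tensor power of $D$ admits a unital homomorphism into $A_\infty^G$.

By Proposition \ref{tensor} in the Appendix, $A_\infty^G$ is properly infinite, so it contains a unital copy of $\cO_\infty$. Szab\'o's absorption theorem \cite[Corollary 3.8]{Sz} says that this is equivalent to (1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{deloop}]
Both homomorphisms in (\ref{zigzag}) are weak homotopy equivalences, and $B\Omega H$ is weakly equivalent to the identity path component of $H$. This gives the first statement. For separable $D\subset F$, Lemma \ref{absorb}(3) provides a unital copy $\theta_r(1\otimes\cO)$ of $\cO$ in $F\cap D'$. Under this condition, \cite[Lemma 2.1]{IM} gives $\pi_{n-1}(U(F))\cong K_n(F)$.
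\end{proof}

\begin{proof}[Proof of Corollary \ref{nuclear}]
Two homomorphisms from a separable nuclear $C^*$-algebra into a stable $\cO_2$-absorbing one are approximately unitarily equivalent, by multiplier unitaries, if their values at each element generate the same ideal \cite[Theorem 4.5]{KR1}. So every element of $\Aut_{\mathrm{id}}(B)$ is $\cO_2$-inner. If $A\cong A\otimes\cO$, then Lemma \ref{approx}, with $Y$ a point, gives $\Omega\Aut_{\mathrm{id}}(B)=\Omega\Inn(B)$, and Theorem \ref{main} applies.

Conversely, the map in the statement factors through $\Omega\Inn(B)$. If it is a weak homotopy equivalence, condition (3) of Theorem \ref{main} holds. The last assertion follows from Kirchberg's theorem that a simple separable nuclear $C^*$-algebra absorbs $\cO_\infty$ exactly when it is purely infinite \cite[Theorem 7.2.6]{R}.
\end{proof}

\section{The $K$-groups of the fixed point algebras}
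In this section we address \cite[Problem 3.7]{IM}. An action is called outer if $\alpha_g$ is outer for every $g\neq e$. Amenability of actions is meant as in \cite{GS}; it is automatic when $G$ is amenable.

\begin{theorem}\label{KKG}
Let $\alpha$ be an amenable outer action of a countable discrete group $G$ on a unital Kirchberg algebra $A$. Then
$$K_i(A_\flat^G)\cong KK^G(A,S^iA),\qquad i=0,1,$$
and $\pi_n(H)\cong KK^G(A,S^nA)$ for $n\geq1$.
\end{theorem}

Outerness cannot be omitted. For the trivial action of $\Z/2\Z$ on $\cO$, the two groups for $i=0$ are $\Z$ and $\Z^2$.

The actions in Theorem \ref{KKG} are $\cO_\infty$-stable \cite[Proposition 3.9, Theorem 3.15]{GS}, so the results of Section 3 apply. In degree one, in place of the explicit asymptotic morphisms of \cite{IM}, we use the unital UCT Kirchberg algebra $P_1$ with $K_0(P_1)=0$ and $K_1(P_1)=\Z$. It is $KK$-equivalent to $C_0(0,1)$. We call a homomorphism a $K$-equivalence if it is bijective on $K_0$ and $K_1$.

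\begin{lemma}\label{coefficients}
\begin{itemize}
\item[$(1)$] Evaluation at $0$ is a $K$-equivalence $F_{C(I)\otimes P}\to F_P$.
\item[$(2)$] If $R=e\cO e$ for a non-zero projection $e$, then the natural map $F_P\otimes R\to F_{P\otimes R}$ is a $K$-equivalence.
\item[$(3)$] $K_1(F)\cong K_0(F_{P_1})$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Apply Lemma \ref{section}(1) and Theorem \ref{cone} with coefficients $M_n(P)$ for all $n$. They give $K_*(J_P)=0$ and $K_*(L_P(CS^0))=0$ for every $P$. Since $L_P(CS^0)$ is the kernel of the surjection $L_{C(I)\otimes P}\to L_P$, the claim follows.

(2) The isomorphisms $F_{P\otimes\cO}\to F_P$ induced by $\theta_r$ and $\theta_{r'}$ differ by conjugation by the unitary $(w_{r(t)}w_{r'(t)}^*)_t\in F_P$. So they induce the same map on $K$-theory. By Lemma \ref{absorb}(3), this map is a left inverse of the one induced by $F_P\to F_{P\otimes\cO}$, which is therefore a $K$-equivalence. So is $F_P\to F_P\otimes\cO$, and (2) follows for $e=1$. For general $e$, pass to the full corners defined by $e$.

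(3) By the K\"unneth and Kirchberg--Phillips theorems, $R=P_1\otimes P_1$ is isomorphic to a corner of $\cO$. Consider the natural maps
$$F\otimes P_1^{\otimes3}\to F_{P_1}\otimes P_1^{\otimes2}\to F_{P_1^{\otimes2}}\otimes P_1\to F_{P_1^{\otimes3}}.$$
By (2) and the K\"unneth theorem, both composites of two consecutive maps are $K$-equivalences. Hence the middle map is one, and then so is the first. Thus
$$K_1(F)\cong K_0(F\otimes P_1\otimes R)\cong K_0(F_{P_1}\otimes R)\cong K_0(F_{P_1}).\qedhere$$
\end{proof}

Tensoring $A$ with a non-zero corner $e\cO e$ with $[e]=0$ changes neither the inclusion $B\subset E$, up to isomorphism, nor the $KK^G$-equivalence class of $A$. So we may assume that $A^G$ contains isometries $T_1,T_2$ with $T_1T_1^*+T_2T_2^*=1$.

Let $P$ be $\C$ or $P_1$. Put $C=A\otimes P$, with the action $\alpha\otimes\id$, and $D=A\rtimes_rG$. Then $F_P=C^\flat\cap D'$. A unital cocycle morphism from $A$ to $C$ is the same as a unital homomorphism $\rho:D\to C\rtimes_rG$ with $\rho(A\lambda_g)\subset C\lambda_g$ for all $g$, where the $\lambda_g$ are the canonical unitaries. We call such a $\rho$ simply a \emph{morphism}, and we form direct sums using $T_1,T_2$.

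We need the following special case of \cite[Theorems 5.6 and 5.8]{GS}. The additive map $\rho\mapsto KK^G(\rho)$ is onto $KK^G(A,C)$, and two morphisms have the same class exactly when they are conjugate by a unitary in $C^\flat$. The condition on units in those theorems is vacuous here, because $A^G$ and $C^G$ contain $\cO_2$ unitally. Their exactness assumption holds because $G$ acts amenably on a unital algebra.

Say that an isometry $v\in C^\flat$ \emph{implements} $\rho$ if $dv=v\rho(d)$ for all $d\in D$. In this case $vv^*\in F_P$. The next lemma adapts Phillips' method \cite{P} for turning asymptotic morphisms into homomorphisms.

\begin{lemma}\label{straighten}
Every full properly infinite projection $p\in F_P$ is the range projection of an isometry implementing a morphism.
\end{lemma}

\begin{proof}
Since $p$ commutes with $T_1$ and $T_2$, we have $[p]=0=[1]$ in $K_0(C^\flat)$. By Cuntz's theorem, $p=vv^*$ for an isometry $v\in C^\flat$. Represent $v$ by a path of isometries, and put $\psi_t(d)=v(t)^*dv(t)$.

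We claim that for every finite $\cF\subset D$ and $\epsilon>0$, there is $\tau<1$ with the following property. Every interval $[a,b]\subset[\tau,1)$ carries a continuous path $w:[a,b]\to U(C)$ such that $w(a)=1$ and
$$\|\Ad w(t)\circ\psi_t(d)-\psi_a(d)\|<\epsilon\qquad(d\in\cF,\ t\in[a,b]).$$
Otherwise there are intervals $[a_n,b_n]$ carrying no such path, with $a_n$ strictly increasing to $1$. Choose a continuous $r:[0,1)\to[0,1)$ with $r(t)\geq t$ and $r(a_n)=b_n$, and put $t_s=t+s(r(t)-t)$. The function $\tilde v(s,t)=v(t_s)$ defines an isometry in $C(I,C)^\flat$.

The projections $\tilde v\tilde v^*$ and $p$ in $F_{C(I)\otimes P}$ are images of $p$ under unital homomorphisms, so they are full and properly infinite. They agree at $s=0$. By Lemma \ref{coefficients}(1) and Cuntz's theorem, there is $y\in F_{C(I)\otimes P}$ with $y^*y=\tilde v\tilde v^*$ and $yy^*=p$. A unitary lift $z(s,t)$ of the unitary $v^*y\tilde v$ satisfies
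$$\lim_{t\to1}\sup_{s\in I}\|\Ad z(s,t)\circ\psi_{t_s}(d)-\psi_t(d)\|=0\qquad(d\in D).$$
The same then holds for $z(0,t)^*z(s,t)$. Taking $t=a_n$ with $n$ large gives a contradiction, and the claim follows.

Apply the claim with $\epsilon=2^{-n}$ to increasing finite sets $\cF_n$ with dense union. We obtain numbers $\tau_n$ strictly increasing to $1$, and paths $w_n$ on $[\tau_n,\tau_{n+1}]$. Put $W=1$ on $[0,\tau_1]$, and $W(t)=W(\tau_n)w_n(t)$ on $[\tau_n,\tau_{n+1}]$. Then $\Ad W(t)\circ\psi_t$ converges in the point norm topology to a unital map $\rho$ with $\rho(A\lambda_g)\subset C\lambda_g$. It is multiplicative because $p$ commutes with $D$. So $\rho$ is a morphism, and $vW^*$ implements it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{KKG}]
We follow the pattern of \cite[Lemma 3.5]{IM}. Let $\iota:D\to C\rtimes_rG$ be the inclusion. Given a morphism $\rho$, choose $\rho'$ with $KK^G(\rho\oplus\rho')=KK^G(\iota)$, and a unitary $z\in C^\flat$ with $\Ad z\circ(\rho\oplus\rho')=\iota$. Then $zT_1$ implements $\rho$.

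Let $v_1,v_2$ implement morphisms $\rho_1,\rho_2$. The map $z\mapsto v_2zv_1^*$ is a bijection from the unitaries of $C^\flat$ conjugating $\rho_1$ to $\rho_2$ onto the partial isometries of $F_P$ from $v_1v_1^*$ to $v_2v_2^*$. Hence $\kappa(KK^G(\rho))=[vv^*]$, where $v$ implements $\rho$, is a well-defined injection of $KK^G(A,C)$ into the Murray--von Neumann semigroup of $F_P$. It is additive, since $vT_j$ implements $\rho_j$ whenever $v$ implements $\rho_1\oplus\rho_2$.

The image of $\kappa$ is a group containing $[1]=\kappa(KK^G(\iota))$, so it consists of classes of full properly infinite projections. By Lemma \ref{straighten} it contains all such classes. Cuntz's theorem now gives
$$K_0(F_P)\cong KK^G(A,A\otimes P).$$
For $P=\C$ this is the case $i=0$. For $P=P_1$ it gives the case $i=1$, by Lemma \ref{coefficients}(3). The statement about $\pi_n(H)$ follows from Corollary \ref{deloop}.
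\end{proof}

\section{Appendix}
In this appendix all tensor products of $C^*$-algebras are maximal. We prove the following fact, used in the proof of Theorem \ref{main}.

\begin{proposition}\label{tensor}
Let $D$ be a non-zero unital $C^*$-algebra such that $M_n(D)$ is properly infinite for some $n$. Then $D^{\otimes k}$ is properly infinite for some $k$.
\end{proposition}

The main step is to find orthogonal full elements in a tensor power, a property studied by Kirchberg and R{\o}rdam \cite{KR2}. The recent preprint \cite{O} has stronger results in this direction: a unital separable $C^*$-algebra is $\mathcal Z$-stable whenever its central sequence algebra has no characters. We claim no priority for the two lemmas below, and include direct proofs so that Theorem \ref{main} does not depend on that preprint.

Let $\pi$ be an irreducible representation of $D^{\otimes k}$, with restrictions $\pi_1,\dots,\pi_k$ to the tensor factors. The algebras $\pi_j(D)''$ are commuting factors. By a theorem of Murray and von Neumann \cite[Proposition IV.4.20]{T},
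\begin{equation}\label{MvN}
\text{multiplication is injective on }\pi_1(D)\odot\dots\odot\pi_k(D).
\end{equation}

\begin{lemma}\label{nonscalar}
If $D$ is unital and has no characters, then some $D^{\otimes k}$ contains a self-adjoint element that is not scalar in any irreducible representation.
\end{lemma}

\begin{proof}
The commutators generate $D$ as an ideal. So there is a real subspace $V\subset D_{\mathrm{sa}}$ of finite dimension $d$ whose commutators already do. Let $Z\subset V^{\otimes k}$ be the set of tensors annihilated by $\Lambda_1\otimes\dots\otimes\Lambda_k$ for some $2$-dimensional subspaces $\Lambda_j$ of the dual $V^*$. It is a smooth image of a vector bundle of rank $d^k-2^k$ over a product of Grassmannians of total dimension $2k(d-2)$. Choose $k$ with $2^k>2k(d-2)$. Then $Z$ has measure zero, and we can pick $a\in V^{\otimes k}\setminus Z$.

Let $\pi$ be irreducible. Each $\pi_j(V)$ contains two non-commuting elements, which together with $1$ are linearly independent. Take two hermitian functionals on $\pi_j(D)$ that are dual to these elements and vanish at $1$. Their pullbacks to $V$ span a $2$-dimensional space $\Lambda_j$. If $\pi(a)$ were scalar, then by (\ref{MvN}) the space $\Lambda_1\otimes\dots\otimes\Lambda_k$ would annihilate $a$, a contradiction.
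\end{proof}

\begin{lemma}\label{split}
If $D$ is unital and has no characters, then for every $N$ some tensor power of $D$ contains $N$ mutually orthogonal full positive elements.
\end{lemma}

\begin{proof}
After replacing $D$ by a tensor power, we have an element $0\leq a\leq1$ of $D$ that is not scalar in any irreducible representation. There is $\delta>0$ such that the spectrum of $\rho(a)$ has diameter at least $\delta$ for every non-zero unital representation $\rho$. Otherwise $a$ would be scalar in the image of $D$ in $\prod\rho_m(D)/\bigoplus\rho_m(D)$, for a suitable sequence $(\rho_m)$.

Choose $k$ with $k\delta\geq3N+1$, and let $b\in D^{\otimes k}$ be the sum of the $k$ copies of $a$. Let $\pi$ be irreducible. By (\ref{MvN}), the joint spectrum of the $\pi_j(a)$ is the product of their spectra. Change the coordinates one at a time from the minimum to the maximum. This gives an increasing sequence in the spectrum of $\pi(b)$, with steps at most $1$ and total length at least $3N+1$. So the spectrum meets $[3i,3i+1]+3N\Z$ for each $i=1,\dots,N$.

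Take non-negative continuous functions $\varphi_i$ with disjoint supports, equal to $1$ on these sets respectively. The elements $\varphi_i(b)$ are orthogonal. They are non-zero in every irreducible representation, and hence full.
\end{proof}

\begin{proof}[Proof of Proposition \ref{tensor}]
We write $\langle y\rangle$ for the Cuntz class of a positive element $y$. The algebra $D$ has no finite dimensional representations. We first recall why this gives elements $y_1,\dots,y_N\in D_+$ that together generate $D$ as an ideal and satisfy $n\langle y_i\rangle\leq\langle1\rangle$ (compare \cite{RR}).

For an irreducible representation $\pi$, functional calculus gives orthogonal positive elements $c_1,\dots,c_n\in D$ with $\pi(c_j)\neq0$. By irreducibility, some product $x=c_1d_1c_2\cdots d_{n-1}c_n$ with $d_j\in D$ has $\pi(x)\neq0$. Then $x^*x\precsim c_j$ for all $j$, so $n\langle x^*x\rangle\leq\langle1\rangle$. As $\pi$ varies, the elements $x^*x$ generate $D$ as an ideal. Since $D$ is unital, finitely many suffice.

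By Lemma \ref{split}, some $D^{\otimes k}$ contains orthogonal full positive elements $b_1,\dots,b_N$. Put $z_i=b_i\otimes y_i\otimes1\in D^{\otimes(k+2)}$. The $z_i$ are orthogonal, and their sum $z$ is full. For every $m$ we have $m\langle1_D\rangle\leq n\langle1_D\rangle$. Using this in the last tensor factor, and then the property of $y_i$, we get
$$m\langle z_i\rangle\leq n\langle z_i\rangle\leq\langle b_i\otimes1\otimes1\rangle.$$
Summing over $i$ gives $m\langle z\rangle\leq\langle1\rangle$. Since $z$ is full, $2\langle1\rangle\leq m\langle z\rangle$ for large $m$. Thus $D^{\otimes(k+2)}$ is properly infinite.
\end{proof}

\end{document}
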